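# A short self-contained proof of the Tarasov–Varchenko theorem on eigenvectors of $p$-curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarasov and Varchenko showed that an integral representation of a connection in characteristic $p$ gives a flat eigensection of its $p$-curvature on the Frobenius neighborhood of each Bethe point. We prove this from the product rule, assuming nothing about $p$-curvature. We also prove their theorems for the $\mathfrak{sl}_2$ KZ and dynamical connections. There, a short calculation with a product of linear forms replaces the theorems of Schechtman–Varchenko and Felder–Markov–Tarasov–Varchenko on which the original proofs rely.

## 1. Introduction

### 1.1. The theorem

Let $K$ be a field of characteristic $p>0$ and $V$ a finite-dimensional $K$-vector space. Take variables $t=(t_1,\dots,t_r)$ and $z=(z_1,\dots,z_n)$. The Frobenius neighborhood of a point $o=(t^0,z^0)\in K^{r+n}$ is the algebra

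$$A=K[t,z]\big/\big((t_l-t_l^0)^p,\ (z_m-z_m^0)^p\big)_{l,m}.$$

The partial derivatives act on $A$. The monomials in the $t_l-t_l^0$ and $z_m-z_m^0$ with all exponents less than $p$ form a basis of $A$. In this basis one sees that each partial derivative satisfies $\partial^p=0$, and that an element killed by all partial derivatives lies in $K$.

Fix $\phi_l,\psi_m\in A$, and fix $H_m\in \operatorname{End}V\otimes A$ independent of $t$. Define operators on $V\otimes A$ by

$$T_l=\partial_{t_l}+\phi_l,\qquad Z_m=\partial_{z_m}+\psi_m,\qquad \nabla_m=\partial_{z_m}+H_m,$$

$$C_m=\nabla_m^{\,p},\qquad \Delta=(T_1\cdots T_r)^{p-1}.$$

The $C_m$ are the $p$-curvature operators of $\nabla$. The operators $T_l$ and $Z_m$ also act on $A$, and we put

$$\bar\phi_l=T_l^{\,p}(1),\qquad \bar\psi_m=Z_m^{\,p}(1).$$

**Theorem 1** ([TV, Theorem 2.5 and Corollary 2.6]). *Let $w\in V\otimes A$. Assume that:*

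- **(a)** *the operators $T_1,\dots,T_r,Z_1,\dots,Z_n$ commute (flatness of the auxiliary connection);*
- **(b)** *$\bar\phi_l(o)=0$ for all $l$ (Bethe equations);*
- **(c)** *$(Z_m+H_m)w=\sum_l T_l\,g_{lm}$ for all $m$, with some $g_{lm}\in V\otimes A$ (integral representation).*

*Then $I=\Delta w$ satisfies, for all $l$ and $m$,*

$$T_lI=0,\qquad (Z_m+H_m)I=0,\qquad C_mI=-\bar\psi_m(o)\,I.$$

*Moreover, $C_m$ is $A$-linear, and $C_m(o)I(o)=-\bar\psi_m(o)I(o)$.*

In [TV] the data are rational functions regular at $o$. Their denominators are units in $A$, and reduction to $A$ commutes with differentiation and with evaluation at $o$. So Theorem 1 contains the statement in [TV]. That paper also assumes that $p$ is odd and that $\nabla$ is flat, and neither assumption is needed. It writes $\bar\phi_l$ and $\bar\psi_m$ in the closed form $b^p+\partial^{p-1}b$. Our proofs do not use this form, but we derive it in Section 4 so that the two statements can be matched exactly.

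### 1.2. Previous work

The theorem and the construction $I=\Delta w$ are due to Tarasov and Varchenko [TV], and theirs is the only proof I know. Earlier, Etingof and Varchenko [EV] described the spectrum of the $p$-curvature for periodic pencils, which include the KZ connection. Varchenko and Vologodsky [VV] described the eigenvectors for the KZ connection with $r=1$ and all weights equal to $1$.

The proofs in [TV] rest on three layers of preparation.

1. **General facts on $p$-curvature**, for which [TV] refers to Katz (see [K]). These are linearity over functions, Jacobson's formula in rank one, and the rule for tensor products of connections.
2. **Two lemmas** [TV, Lemmas 2.3 and 2.4]. They show that $\bar\phi_l,\bar\psi_m$ lie in $K(t^p,z^p)$, rewrite them with numerator and denominator in $K[t^p,z^p]$, and reduce them to $A$.
3. **Three imported theorems** for the KZ and dynamical connections [TV, Theorems 3.3, 3.6 and 5.3]. They come from [SV] and [FMTV] and are not proved in [TV].

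### 1.3. What is new

The contribution is a shorter proof that depends on no cited result.

- Layer 1 is replaced by one application of the iterated product rule. Jacobson's formula is not needed, even for the explicit KZ eigenvalues.
- The function-field argument of layer 2 disappears. We work in $A$ from the start, where a function with zero derivatives is a constant.
- Layer 3, by far the heaviest, is replaced by differentiating a product of linear forms twice. This also gives one-term formulas for the $g_{lm}$.

I keep two ideas from [TV]: flatness forces the derivatives of $\bar\phi_l,\bar\psi_m$ to vanish, and the conclusion follows by applying $\Delta$ to (c).

The elementary tools also have precedents. The binomial argument behind (2) below is standard; see, for example, [Sc, Appendix]. The polynomial model of Verma modules is familiar from the Gaudin model [Sk]. The idea of obtaining KZ integrals from an "off-shell" Bethe identity such as (7) is due to Babujian; see [BF].

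## 2. Proof of Theorem 1

Let $\partial$ be one of the partial derivatives, let $b\in A$, and let $X=\partial+H$ with $H\in\operatorname{End}V\otimes A$. For $a\in A$ and $v\in V\otimes A$, the product rule reads

$$(X+b)(av)=\big((\partial+b)a\big)\,v+a\,Xv .$$

Apply it $p$ times. Since $\binom pk=0$ in $K$ for $0<k<p$, we get

$$(X+b)^p(av)=\big((\partial+b)^pa\big)\,v+a\,X^pv. \tag{1}$$

For $a=1$ this says

$$(X+b)^p=X^p+\bar b,\qquad\text{where }\ \bar b=(\partial+b)^p(1). \tag{2}$$

Since $\partial^p=0$, three cases of (2) are

$$T_l^{\,p}=\bar\phi_l,\qquad Z_m^{\,p}=\bar\psi_m,\qquad (Z_m+H_m)^p=C_m+\bar\psi_m .$$

By (a), the first two commute with every $T_k$ and $Z_j$. This means that all partial derivatives of $\bar\phi_l$ and $\bar\psi_m$ vanish, so these elements of $A$ are constants. Hence $\bar\psi_m=\bar\psi_m(o)$, and (b) gives $T_l^{\,p}=0$.

It follows that $T_l\Delta=\Delta T_l=0$, and in particular $T_lI=0$. The operator $\Delta$ commutes with $Z_m$ by (a), and with $H_m$ because $H_m$ is independent of $t$. Therefore

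$$(Z_m+H_m)I=\sum_l\Delta T_l\,g_{lm}=0,\qquad \big(C_m+\bar\psi_m(o)\big)I=(Z_m+H_m)^pI=0 .$$

Finally, (1) with $b=0$ shows that $C_m$ is $A$-linear, so the last equation can be evaluated at $o$. $\qquad\blacksquare$

## 3. The KZ and dynamical connections

In Theorem 1 the integral representation is a hypothesis. We now prove the unconditional theorems of [TV] for $\mathfrak{sl}_2$.

### 3.1. Statement

Let $p$ be odd, $\kappa\in K^\times$ and $\Lambda_1,\dots,\Lambda_n\in K$. The index $j$ runs over $1,\dots,n$, and the indices $k,l$ run over $1,\dots,r$.

Identify the tensor product of the Verma modules of highest weights $\Lambda_j$ with $K[y_1,\dots,y_n]$ by

$$f^{r_1}v_{\Lambda_1}\otimes\dots\otimes f^{r_n}v_{\Lambda_n}\longmapsto y_1^{r_1}\cdots y_n^{r_n}.$$

With $d_j=\partial/\partial y_j$, the generators act on the $j$-th factor as

$$f^{(j)}=y_j,\qquad h^{(j)}=\Lambda_j-2y_jd_j,\qquad e^{(j)}=\Lambda_jd_j-y_jd_j^2 .$$

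Put $e=\sum_je^{(j)}$ and $f=\sum_jy_j$. For $m\neq j$, expanding the Casimir operator $\Omega^{(m,j)}=e^{(m)}f^{(j)}+f^{(m)}e^{(j)}+\frac12h^{(m)}h^{(j)}$ gives

$$\Omega^{(m,j)}=\tfrac12\Lambda_m\Lambda_j+(\Lambda_my_j-\Lambda_jy_m)(d_m-d_j)-y_my_j(d_m-d_j)^2. \tag{3}$$

Let $V$ be the space of homogeneous polynomials of degree $r$. We treat two cases together.

- **KZ case.** Here $\lambda=0$ and $1\le m\le n$. All formulas with index $n+1$ are omitted.
- **Dynamical case.** Here $\lambda=z_{n+1}$ is an additional base variable, and $1\le m\le n+1$.

The connection is $\nabla_m=\partial_{z_m}+H_m$ with $H_m=-G_m/\kappa$, where

$$G_m=\frac\lambda2h^{(m)}+\sum_{j\ne m}\frac{\Omega^{(m,j)}}{z_m-z_j}\quad(m\le n),\qquad G_{n+1}=\sum_j\frac{z_j}2h^{(j)}+\frac{fe}{\lambda}.$$

Write $u_{lj}=1/(t_l-z_j)$. Put $\phi_l=\alpha_l/\kappa$ and $\psi_m=\beta_m/\kappa$, where

$$\alpha_l=-\lambda-\sum_j\Lambda_ju_{lj}+\sum_{k\ne l}\frac2{t_l-t_k},$$

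$$\beta_m=\frac{\lambda\Lambda_m}2+\sum_l\Lambda_mu_{lm}+\sum_{j\ne m}\frac{\Lambda_m\Lambda_j/2}{z_m-z_j}\quad(m\le n),\qquad \beta_{n+1}=\frac12\sum_j\Lambda_jz_j-\sum_lt_l .$$

The weight function is a product of linear forms in $y$:

$$w=Y_1\cdots Y_r,\qquad Y_l=\sum_ju_{lj}\,y_j .$$

Its coefficient of $y_1^{r_1}\cdots y_n^{r_n}$ is the sum of $\prod_lu_{l,\sigma(l)}$ over the maps $\sigma$ that take each value $j$ exactly $r_j$ times. This is the symmetrized weight function of [TV].

Finally, put $\wp(c)=c^p-\kappa^{p-1}c$ and

$$\tilde\phi_l=-\lambda^p-\sum_j\frac{\wp(\Lambda_j)}{t_l^p-z_j^p}+\sum_{k\ne l}\frac{\wp(2)}{t_l^p-t_k^p},$$

$$\tilde\psi_m=\frac{\lambda^p\Lambda_m^p}2-\sum_l\frac{\wp(\Lambda_m)}{z_m^p-t_l^p}+\sum_{j\ne m}\frac{\wp(\Lambda_m\Lambda_j/2)}{z_m^p-z_j^p}\quad(m\le n),\qquad \tilde\psi_{n+1}=\beta_{n+1}^{\,p}.$$

**Theorem 2** ([TV, Theorems 3.4 and 5.4, Corollaries 3.5, 3.7 and 5.5]). *Let $o$ be a point at which $t_1,\dots,t_r,z_1,\dots,z_n$ are pairwise distinct, with $\lambda\ne0$ in the dynamical case. Suppose that $\tilde\phi_l(o)=0$ for all $l$. Then $I=\Delta w\in V\otimes A$ satisfies*

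$$T_lI=0,\qquad (Z_m+H_m)I=0,\qquad C_mI=-\kappa^{-p}\,\tilde\psi_m(o)\,I .$$

*The last equation also holds after evaluation at $o$. In the KZ case, moreover, $eI=0$.*

### 3.2. Proof

All the data are regular at $o$. We check the hypotheses of Theorem 1.

**(a) Flatness.** The form $\sum_l\alpha_l\,dt_l+\sum_m\beta_m\,dz_m$ equals $d\big(\lambda(\frac12\sum_j\Lambda_jz_j-\sum_lt_l)\big)$ plus a $K$-linear combination of forms $dx/x$, where each $x$ is a difference of two coordinates. So it is closed, which is (a).

**(b) Bethe equations and eigenvalues.** Formula (2) with $V=K$, applied to $1$, shows that $b\mapsto\bar b$ is additive. If $\partial b=0$, then $\bar b=b^p$.

Now let $b=c/x$, where $c\in K$ and $x$ is a unit with $\partial x=1$. Then $(\partial+b)x^{-i}=(c-i)x^{-i-1}$, so

$$\bar b=\frac{c(c-1)\cdots(c-p+1)}{x^p}=\frac{c^p-c}{x^p}.$$

Applying these rules term by term gives $\bar\phi_l=\kappa^{-p}\tilde\phi_l$ and $\bar\psi_m=\kappa^{-p}\tilde\psi_m$. This proves (b) and identifies the eigenvalues.

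**(c) Integral representation.** Let $w_l$ be the product $w$ with the factor $Y_l$ omitted, and let $w_{lk}$ be the product with $Y_l$ and $Y_k$ omitted. Define

$$g_{lm}=-y_mu_{lm}w_l\quad(m\le n),\qquad g_{l,n+1}=fw_l/\lambda .$$

Then

$$\partial_{z_m}w=\sum_l\partial_{t_l}g_{lm}, \tag{4}$$

since both sides equal $\sum_ly_mu_{lm}^2w_l$ for $m\le n$, and both vanish for $m=n+1$.

Below, $\sum'$ denotes the sum over ordered pairs $(l,k)$ with $l\ne k$. If $\delta$ is $d_j$ or $d_m-d_j$, the product rule gives

$$\delta w=\sum_l(\delta Y_l)\,w_l,\qquad \delta^2w={\sum}'(\delta Y_l)(\delta Y_k)\,w_{lk}. \tag{5}$$

Take $\delta=d_j$ and use $u_{lj}u_{kj}=(u_{kj}-u_{lj})/(t_l-t_k)$. Since $Y_kw_{lk}=w_l$, we obtain

$$ew=\sum_{l,j}\Lambda_ju_{lj}w_l-{\sum}'\frac{w_l-w_k}{t_l-t_k}=-\sum_l(\alpha_l+\lambda)\,w_l. \tag{6}$$

By (4), hypothesis (c) is equivalent to

$$(G_m-\beta_m)\,w=-\sum_l\alpha_l\,g_{lm}. \tag{7}$$

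*Proof of (7) for $m\le n$.* For $j\neq m$, clearing denominators shows that

$$\frac{u_{lm}-u_{lj}}{z_m-z_j}=u_{lm}u_{lj},\qquad \frac{(u_{lm}-u_{lj})(u_{km}-u_{kj})}{z_m-z_j}=-\frac{u_{lm}u_{kj}-u_{km}u_{lj}}{t_l-t_k}.$$

So (3), together with (5) for $\delta=d_m-d_j$, gives

$$\frac{\Omega^{(m,j)}-\frac12\Lambda_m\Lambda_j}{z_m-z_j}\,w=\sum_l(\Lambda_my_j-\Lambda_jy_m)\,u_{lm}u_{lj}\,w_l+y_my_j{\sum}'\frac{u_{lm}u_{kj}-u_{km}u_{lj}}{t_l-t_k}\,w_{lk}.$$

The right side vanishes for $j=m$, so its sum over $j\ne m$ equals its sum over all $j$. Since $\sum_jy_ju_{lj}=Y_l$, this sum is

$$\sum_l\Lambda_mu_{lm}w-\sum_{l,j}\Lambda_ju_{lj}\,y_mu_{lm}w_l+y_m{\sum}'\frac{u_{lm}w_l-u_{km}w_k}{t_l-t_k}
=\sum_l\Lambda_mu_{lm}w-\sum_l(\alpha_l+\lambda)\,g_{lm}.$$

Adding $\frac\lambda2h^{(m)}w=\frac{\lambda\Lambda_m}2w+\lambda\sum_lg_{lm}$ yields (7).

*Proof of (7) for $m=n+1$.* We have $\sum_jz_jy_ju_{lj}=t_lY_l-f$. Hence, by (5),

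$$\sum_j\frac{z_j}2h^{(j)}w=\beta_{n+1}w+f\sum_lw_l .$$

Adding $f/\lambda$ times (6) yields (7).

Theorem 1 now gives every assertion except $eI=0$. In the KZ case, (6) reads $ew=-\kappa\sum_lT_lw_l$, because $w_l$ does not depend on $t_l$. Since $\Delta T_l=0$, we get $eI=\Delta ew=0$. $\qquad\blacksquare$

## 4. The closed form of $\bar b$

Nothing above uses this section. It checks that our $\bar\phi_l$ and $\bar\psi_m$ agree with the expressions in [TV], that is,

$$\bar b=b^p+\partial^{p-1}b .$$

This formula is classical; compare [vdP, Lemma 1.4.2]. It also follows from the additivity given by (2).

The polynomial $P(s)=(\partial+sb)^p(1)\in A[s]$ has degree at most $p$. Its coefficient of $s^p$ is $b^p$, and its coefficient of $s$ is $\partial^{p-1}b$. By additivity, $P(s)=s\bar b$ for $s\in\mathbb F_p$. Thus

$$P(s)-s\bar b-(s^p-s)\,b^p$$

has degree less than $p$ and vanishes on $\mathbb F_p$. Each of its coordinates in a $K$-basis of $A$ is therefore the zero polynomial. Taking the coefficient of $s$ gives the formula. $\qquad\blacksquare$
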